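\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cExt}{\mathcal Ext}
\newcommand{\s}{\sigma}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}

\title{Global injectivity of Klein Prym maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
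\begin{abstract}
We prove that every $\ZZ_2^2$-covering of a curve of genus at least 4, \'etale or branched, is determined by its polarised Prym variety. The bound is optimal: there are non-isomorphic \'etale $\ZZ_2^2$-coverings of plane quartics with the same Prym variety.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{Klein covering} is a Galois covering $f:X\to C$ of smooth complex projective curves with group $\ZZ_2^2$. Its Prym variety $P$ is the identity component of the kernel of $\Nm_f:JX\to JC$, with the polarisation restricted from $JX$. We write $Pr_{g,b}$ for the Prym map on the moduli space of all Klein coverings of genus $g$ curves with $b$ ramification points. An \'etale Klein covering is called \emph{isotropic} if the Weil pairing is trivial on $\ker f^*\subset JC[2]$.

For double coverings the Prym map is injective if there are at least six branch points, and not injective otherwise (see \cite{Ik}, \cite{NO}, \cite{M}). Bor\'owka and Ortega began the study of Klein Prym maps in genus 2 \cite{BO1}. In \cite{BO2} they proved that $Pr_{g,b}$ is injective on the locus where \emph{both $X$ and $C$ are hyperelliptic}, which forces $b\in\{0,4,8,12\}$. They proposed this as a step towards the injectivity of the unrestricted maps. More recently they proved injectivity for \'etale coverings of hyperelliptic genus 3 curves, and deduced that $Pr_{3,0}$ is generically finite \cite{BO3}. Here we remove all assumptions of hyperellipticity.

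\begin{thm}\label{main}
The Prym map $Pr_{g,b}$ is injective in each of the following cases:
\begin{enumerate}
\item $g\geq4$ and $b$ arbitrary;
\item $g=3$ and $b\neq0,6$;
\item $g=2$ and $b\geq10$.
\end{enumerate}
The map $Pr_{3,0}$ is injective on non-isotropic coverings and is not injective on isotropic ones. In particular, the bound in (1) is optimal.
\end{thm}

The variety $P$ is isogenous to the product of the Prym varieties of three double coverings of $C$. These map to $|2\Theta_C|$ through the moduli space of rank 2 bundles, and $P$ nearly determines the relative position of their images. In the hardest cases the three images have a common point, where the tangent spaces of two of them span the same space as an Abel--Prym curve on the third. We show that an Abel--Prym curve can be recovered from this span.

Several ingredients come from earlier work. The deck group is found among the automorphisms of $P$ as in \cite{NOS} and \cite{BO2}. The use of the base locus is due to Naranjo and Ortega \cite{NO}. Proposition \ref{span} builds on the theta-duality of Lahoz and Naranjo \cite{LN}. Gauss maps of restricted theta divisors were used by Kanev \cite{K} and Ikeda \cite{Ik}, following Andreotti. For Hecke lines in $|2\Theta_C|$ see \cite{OPP}.

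Section 2 extracts the basic data from $P$, and Section 3 contains the reconstruction results for double coverings. Section 4 deals with lifts of a hyperelliptic involution and with coverings that have many branch points. The \'etale coverings are treated in Section 5 and the remaining branched ones in Section 6.

\section{Preliminaries}
Throughout, $g\geq2$ and $\{i,j,k\}=\{1,2,3\}$. Line bundles on curves are written additively, and $\iota$ denotes the hyperelliptic involution of $C$ when there is one.

Let $G=\{1,\s_1,\s_2,\s_3\}$ be the deck group of $f$. Put $C_j=X/\s_j$, with maps $\pi_j:X\to C_j$ and $q_j:C_j\to C$. Let $B_j\subset C$ be the divisor of points with inertia $\s_j$, and let $r_j=\deg B_j$. The $r_j$ have the same parity and $b=2\sum r_j$. We call $(r_1,r_2,r_3)$ the \emph{type} of $f$. The coverings $q_j$ and $\pi_j$ are defined by line bundles $L_j$ and $\delta_j$ with
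\[
2L_j=B_i+B_k,\qquad L_i+L_k=L_j+B_j,\qquad \delta_j=q_j^*L_k-q_j^{-1}(B_i)_{\rm red}.
\]
Let $P_j$ and $Q_j$ be the Prym varieties of $q_j$ and $\pi_j$. If $q_j$ has at most two branch points, then $P_j$ is principally polarised.

For a double covering $Y\to C$ we denote the involution by $\s$ and put $\gamma(x)=x-\s x$. An isomorphism $Y\to Y'$ which carries one Prym variety onto the other commutes with the involutions, because it does so on the Jacobians.

We write $K(Z)$ for the kernel of the polarisation of $Z$. If $Z$ and $Z^c$ are complementary in a Jacobian, then $K(Z)=Z\cap Z^c$. Moreover, the translates of $\Theta$ by $Z^c$ span a complete linear system on each translate of $Z$ \cite[Prop.~2.4]{BNR}. By the irreducibility of the theta group representation, $K(Z)$ acts faithfully on this system and is its own centraliser among projective transformations. We use these facts and the strong Torelli theorem freely (see \cite{BL}).

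\subsection{The group and the factors}
\emph{We fix two Klein coverings $f,f'$ with the same $g$ and $b$, and a polarised isomorphism $u:P\to P'$.} Objects attached to $f'$ carry a prime.

\begin{lem}\label{group}
The group $\cA$ of polarised automorphisms of $P$ which are trivial on $K(P)$ consists of $G$ and the automorphisms $-\tilde\iota$, where $\tilde\iota$ is a lift of $\iota$ to $X$ (if there is one).
\end{lem}
\begin{proof}
An element of $\cA$ glues with the identity of $f^*JC$ to a polarised automorphism of $JX$. This is $\pm h$ for an automorphism $h$ of $X$ acting by $\pm1$ on $f^*H^0(K_C)$. Hence $h$ lifts the identity or $\iota$, respectively. The converse is clear.
\end{proof}

We call $u$ \emph{equivariant} if $uGu^{-1}=G'$. In this case we number the involutions so that $u\s_j=\s_j'u$, and comparing dimensions gives $r_j=r_j'$. Put $U=\ker f^*$ and $W=U^\perp\subset JC[2]$.

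\begin{lem}\label{factors}
Let $u$ be equivariant. Unless $r_j=0$ and $r_i,r_k>0$, there is a polarised isomorphism $u_j:P_j\to P_j'$ with $u\pi_j^*=\pi_j'^*u_j$. There is an isomorphism $w:W\to W'$ with $u_jq_j^*=q_j'^*w$ for all such $j$.
\end{lem}
\begin{proof}
We claim that the surjection $\Nm_{\pi_j}:P\to P_j$ has kernel $Q_j=(1-\s_j)P$. If $r_j>0$, the kernel of $\Nm_{\pi_j}$ on $JX$ is connected and the claim is clear. Otherwise we may assume that $q_i$ is \'etale. The second component of that kernel is $Q_j+x-\s_jx$. It misses $P$, since $\Nm_{\pi_i}(x-\s_jx)\notin P_i$. Thus $u$ descends to $u_j$. The formula follows from $\pi_j^*\Nm_{\pi_j}=1+\s_j$, and it shows that $u_j$ is polarised.

We have $K(P)=\{f^*\alpha:2\alpha\in W\}$ and $\Nm_{\pi_j}f^*\alpha=q_j^*(2\alpha)$. So the image of $K(P)$ in the product of the $P_j$ under consideration is a copy of $W$. This defines $w$.
\end{proof}

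In particular an equivariant $u$ preserves isotropy, since an \'etale covering is isotropic exactly when $q_j^*$ is not injective on $W$.

\begin{lem}\label{glue}
Let $u$ be equivariant and let all $q_j$ be ramified. Suppose that $u_1$ is induced by an isomorphism $C_1\to C_1'$, and use it to identify $C$ with $C'$. If $u_j$ is defined, then $C_j'$ is isomorphic over $C$ to $C_j$ or to $\iota^*C_j$. If all three $u_j$ are defined, then $f\simeq f'$.
\end{lem}
\begin{proof}
Now $w$ is the identity. Hence $(\mathrm{id},u_j)$ descends to a polarised isomorphism $JC_j=(JC\times P_j)/JC[2]\to JC_j'$, and the Torelli theorem gives the first statement. For the second, the same alternative holds for two indices, and the two corresponding coverings generate $X$.
\end{proof}

\subsection{Rank 2 bundles}
Let $\HH=H^0(\Pic^{g-1}C,2\Theta)$. A rank 2 bundle $F$ with trivial determinant defines, up to a scalar, a determinantal section $\vt(F)\in\HH$, which vanishes at those $\xi$ with $h^0(F\otimes\xi)>0$. It is non-zero if and only if $F$ is semistable \cite{R}. For $g\geq3$, the resulting map $\mathcal{SU}_C(2)\to\PP\HH$ is an embedding if $C$ is not hyperelliptic \cite{BV}, \cite{GI}. If $C$ is hyperelliptic, it embeds $\mathcal{SU}_C(2)/\iota^*$ (see \cite[\S3]{B2}).

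Let $F_0$ have determinant $\cO(-y)$. Each non-zero vector $t$ in the fibre of $F_0(y)$ at $y$ defines a bundle $F_0\subset F_t\subset F_0(y)$ with trivial determinant. We call this a \emph{Hecke family}. The section $\vt(F_t)$ is linear in $t$, because $t$ enters only one column of the determinant.

Put $\cN_j=\{M\in\Pic C_j:\Nm M=L_j\}$ and $\varphi_j(M)=[\vt(q_{j*}M)]$. The rational map $\varphi_j:\cN_j\dashrightarrow\PP\HH$ is $\s$-invariant and $JC[2]$-equivariant. On each component it is given by a complete linear system in the class restricted from $JC_j$ (see \cite{M}). If $q_j$ is ramified, then $\cN_j$ is connected, $K(P_j)=q_j^*JC[2]$, and the image spans $\PP\HH$. If $q_j$ is \'etale, then $K(P_j)=P_j[2]=L_j^\perp/L_j$, and the two components span the two eigenspaces of $L_j$. With at most two branch points, $\varphi_j$ is the Kummer map of each component, the origin being a $\s$-invariant point.

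We say that $A:\PP\HH\to\PP\HH'$ \emph{realises} $u_j$ if $A\varphi_j=\varphi_j'\tilde u_j$ for an isomorphism $\tilde u_j:\cN_j\to\cN_j'$ which commutes with $\s$ and is a translate of $u_j$ on each component.

\begin{lem}\label{transport}
Let $w_j:JC[2]\to JC'[2]$ be a symplectic isomorphism which induces $u_j$ on $K(P_j)$, with $w_jL_j=L_j'$ if $q_j$ is \'etale. Then $w_j$-equivariant isomorphisms $\PP\HH\to\PP\HH'$ exist, and each of them realises $u_j$.
\end{lem}
\begin{proof}
Existence is the uniqueness of the theta group representation. On one component, choose a translate of $u_j$ which matches the two line bundles. It induces a $K(P_j)$-equivariant isomorphism of the spans. This differs from the given one by an element of $K(P_j)$, which we absorb in the translation. In the \'etale case we extend to the second component by equivariance. Finally, $\tilde u_j\s$ and $\s\tilde u_j$ differ by a translation acting trivially on the linear system, so they are equal.
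\end{proof}

\subsection{Klein bundles}
For a bundle $F$ on $C$, the elements of the image of $F(y)|_y\to H^1(F)$ will be called \emph{point classes at $y$}. The point classes at general points span $H^1(F)$. The tangent space of $P_j$ is $TP_j=H^1(-L_j)$, and the derivative of $\gamma$ at $x$ is a point class at $q_j(x)$.

Let $s_j$ be an equation of $B_j$. The bundles $q_{j*}M$, $M\in\cN_j$, are the bundles $E$ with trivial determinant and a traceless map $\psi_j:E\to E\otimes L_j$ such that $\psi_j^2=s_is_k$. The derivative of $M\mapsto q_{j*}M$ is the map $H^1(-L_j)\to H^1(\ad E)$ induced by $\psi_j$.

We call $E$ a \emph{Klein bundle} if it has three such maps $\psi_1,\psi_2,\psi_3$ which anticommute. Two suffice: if $\psi_i$ and $\psi_k$ anticommute, then over $B_j$ they are nilpotent with the same kernel, and we can take $\psi_j=\sqrt{-1}\,\psi_i\psi_k/s_j$. On $q_{j*}M$, a map $\psi_k$ anticommuting with $\psi_j$ is a homomorphism $M\to\s M+q_j^*L_k$ whose divisor has norm $B_i+B_j$. It exists if and only if
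\begin{equation}\label{klein}
\s M-M=D-\delta_j\quad\text{for an effective divisor $D$ with }\Nm D=B_j .
\end{equation}
Since $M\mapsto\s M-M$ maps $\cN_j$ onto $P_j$, this has a solution if $q_j$ is ramified, or if $f$ is \'etale and isotropic.

Assume that some $L_j$ has degree at most 1, so that Klein bundles are semistable. For a Klein bundle $E$ write $E=q_{j*}M_j$. Let $\TT_j\subset\HH$ be the span of $\vt(E)$ and of the first derivatives of $\vt(q_{j*}M)$ at $M_j$. When $\varphi_j$ is a Kummer map, $\TT_j$ depends only on the point $[\vt(E)]$. Indeed, the fibres of a Kummer map are the orbits of the sign changes on the indecomposable factors.

\begin{lem}\label{hecke}
The space $\TT_2+\TT_3$ is spanned by $\vt(E)$ and the points $\varphi_1(M_1+\gamma(x))$, $x\in C_1$.
\end{lem}
\begin{proof}
Let $x$ be general and $y=q_1(x)$. Both $E$ and $E_x=q_{1*}(M_1+\gamma(x))$ belong to the Hecke family of $q_{1*}(M_1-\s x)$. By linearity, $\vt(E)$ and $\vt(E_x)$ span the same space as $\vt(E)$ and the derivative along this family. The Kodaira--Spencer class of the family at $E$ is the point class of a nilpotent $n_x\in\ad E|_y$, whose kernel is an eigenline of $\psi_1(y)$. The nilpotents $n_x$ and $n_{\s x}$ span the plane of endomorphisms anticommuting with $\psi_1(y)$, and so do $\psi_2(y)$ and $\psi_3(y)$. Now let $y$ vary.
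\end{proof}

\section{Double coverings}
In this section $q:Y\to C$ is a double covering defined by a line bundle $L$, with Prym variety $Z$. A second covering $q':Y'\to C'$ has the same genera. We define $\cN$ and $\varphi$ as above.

\subsection{At least four branch points}
Part (a) below is the theorem of \cite{NO}, in a form which keeps track of the isomorphism.

\begin{prop}\label{many}
Let $q$ have $2r$ branch points. A polarised isomorphism $v:Z\to Z'$ is induced by an isomorphism $Y\to Y'$ if
\begin{itemize}
\item[(a)] $r\geq3$, or
\item[(b)] $r=2$ and $v\gamma(y)=\gamma'(y')$ for some unramified points $y,y'$.
\end{itemize}
\end{prop}
\begin{proof}
The Abel--Jacobi map of $Y$ to $Z/K(Z)=JY/q^*JC$ is injective. Indeed, if $x+\s x'\sim q^*N$, then $h^0(N-L)=0$, so $x+\s x'$ is a fibre of $q$. It therefore suffices to recover the image of $Y$ up to translation.

(a) The base locus of $\varphi$ consists of the $M$ with $q_*M$ unstable. These are the classes $q^*N+D$ with $D$ effective of degree $m=r-2$. Modulo $K(Z)$ we obtain the $m$-fold sum of $Y$, which settles $m=1$.

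Let $m\geq2$ and take a general point $\sum x_a$. For $a\neq a'$, the divisor $\Nm(\sum x_l+x_a+x_{a'})$ is not in $|L|$, so it imposes independent conditions on $|K_C+L|$. In the coordinates $x_a$ the second fundamental form is thus $\sum n_a\,dx_a^2$, with pairwise independent normal vectors $n_a$. Such a form determines the coordinate axes, and their integral curves are translates of $Y$.

(b) The bundles $q_*M$ and $q_*(M+\gamma(y))$ are distinct members of the Hecke family of $F_0=q_*(M-\s y)$. Their sections $\vt$ are linearly dependent if and only if some member of the family is unstable. This happens exactly when $F_0$ is unstable, that is, when $M=q^*N+\s y+x$ for some $x\in Y$. Modulo $K(Z)$, this locus is a translate of $Y$.
\end{proof}

\subsection{At most two branch points}
Now let the branch divisor $B$ have degree 0 or 2, and let $R$ be the ramification divisor. Let $\Xi=\{\theta=0\}$ be a symmetric theta divisor of $Z$, and assume $n=\dim Z\geq3$. Put $\theta_y(z)=\theta(z+y)$, a section of $\cO_y=t_y^*\cO(\Xi)$. Let $\Gamma\subset Z$ be the translate of $\gamma(Y)$ by a 2-torsion point of $\ker\Nm$, so that $\Gamma=-\Gamma$. Let $V\subset Z$ be the subscheme defined by the ideal $I=(\theta_x)_{x\in\Gamma}$.

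We say that $q$ is \emph{of hyperelliptic type} if $C$ is hyperelliptic and $B=0$ or $B\in g^1_2$. In this case $Y\to\PP^1$ is a Klein covering, and $Z$ is the product of the Jacobians of its two other quotients.

Let $\bar Y\to\bar C$ be obtained by gluing the points of $R$ and those of $B$. We recall from \cite{M} and \cite{B1} that the line bundles on $\bar Y$ with norm $\omega_{\bar C}$ form two copies of $Z$. They are distinguished by the parity of $h^0$ and exchanged by adding $\gamma(x)$, and $\Xi$ is the locus $h^0\geq2$ in the even one.

The divisors with norm in $|K_C+B|=\PP^n$ form a variety of dimension $n$. So an odd bundle $N$ has $h^0=1$ outside codimension 2, and for general $N$ its divisor $D$ is reduced. By parity, $N+\gamma(x)\in\Xi$ if and only if $\s x\in D$. Since $\deg\gamma^*\Xi=2n=\deg D$, the pullbacks of the bundles $\cO_z$ to $\bar Y$ run through the odd component. If $B\neq0$, then in terms of $Y$ this says:
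\begin{equation}\label{model}
\begin{gathered}
\Xi=\{M:\Nm M=K_C,\ h^0(M)>0\},\\
\text{and $\Xi$ restricts to the class $\s M+R$ on the curve }M+\gamma(Y).
\end{gathered}
\end{equation}

The next lemma contains the theta-duality between $\Gamma$ and $V$, which is proved in \cite{LN} for \'etale coverings.

\begin{lem}\label{dual}
Suppose that $q$ is not of hyperelliptic type.
\begin{enumerate}
\item $(Z,\Xi)$ is indecomposable and $Y\to\Gamma$ is birational.
\item $V$ is Cohen--Macaulay of codimension 3 and class $\Xi^3/3$. At each generic point of $V$ we have $I=(a,b,t^m)$ for some regular parameters $a,b,t$.
\item There is a class $\rho\in\Ext^2(I,\cO(-2\Xi))$ such that, for all $y\notin\Gamma$, the space $\Ext^2(I,\cO_y(-2\Xi))$ is one-dimensional and spanned by $\theta_y\rho$. Moreover, $\theta_y\in I$ only if $y\in\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $Z=Z_1\times Z_2$, with dimensions $n_1,n_2>0$. The divisor of $\theta_z$ on $Y$ splits into parts of degrees $2n_a$, each depending only on $z_a$. Their norms add up to $K_C+B$, so they move in fixed linear systems, of dimensions at least $n_a$. By Clifford's theorem $C$ is hyperelliptic and both systems are multiples of the $g^1_2$. Thus $q$ is of hyperelliptic type. The same holds if $\gamma$ is not birational, because then $Y$ is hyperelliptic. This proves (1). By \cite{EL}, $\Xi$ is normal.

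Let $V_0$ be a component of $V$. Since $\Gamma$ generates $Z$, the variety $V_0+\Gamma\subset\Xi$ has dimension $\dim V_0+1$. If an irreducible theta divisor is the sum of a curve and a subvariety of codimension 2, then that curve is smooth of genus $n$ \cite[Thm.~1]{S}. Hence $\dim V_0\leq n-3$.

Let $\cL$ be the pullback of $\cO(\Xi)$ under the addition map $Z\times\bar Y\to Z$. Represent its derived direct image on $Z$ by a complex of bundles $\cK=[\cK^0\to\cK^1]$. The section $\theta$ of $\cK^0$ has zero scheme $V$, so it generates the rank one reflexive sheaf $\mathcal H^0(\cK)$. We have $\cL\otimes\s^*\cL=\cO(2\Xi)\boxtimes\omega_{\bar Y}$, so duality gives $\cK^\vee\simeq\cK(-2\Xi)[1]$. We obtain a complex
\begin{equation}\label{res}
0\to\cO(-2\Xi)\to\cK^{1\vee}\to\cK^{0\vee}\to I\to0,
\end{equation}
which is exact except possibly at $\cK^{0\vee}$. Off $V$, the two ends split off locally. What remains is a square matrix which is invertible outside codimension 2, hence everywhere. The cokernel of the middle map has projective dimension at most 2, so it has no torsion supported on $V$. Therefore \eqref{res} is exact. Together with $\mathrm{ch}(\cK)=-2\Xi\,e^{\Xi}$, this gives the first part of (2).

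As $\Xi$ is normal, $V_0+\Gamma$ is not contained in its singular locus. So for general $z\in V_0$ the differentials $d\theta_x(z)$, $x\in\Gamma$, are not all zero. They are not all proportional either, since $d\theta_x(z)$ kills $T_x\Gamma$ and these lines span $TZ$. This proves the rest of (2).

Let $\rho$ be the class of \eqref{res} and put $\cF=\cO_y(-2\Xi)$. If $y\notin\Gamma$, then $\cL\otimes\cF$ is a non-trivial element of $\Pic^0Z$ on each $Z\times\{x\}$. Hence $R\mathrm{Hom}(\cK^\vee,\cF)=0$, and $\rho$ gives an isomorphism $H^0(\cO_y)\simeq\Ext^2(I,\cF)$. Since $H^2(\cF)=0$, every ideal $J$ of codimension 3 gives an exact sequence
\begin{equation}\label{local}
0\to\Ext^2(J,\cF)\to H^0(\cExt^3(\cO/J,\cF))\to H^3(\cF).
\end{equation}
Taking $J=I$, we see that $\theta_y\rho\neq0$ forces $\theta_y\notin I$.
\end{proof}

\begin{prop}\label{span}
Suppose that $q$ and $q'$ have the same Prym variety $(Z,\Xi)$, and that $q$ is not of hyperelliptic type. If for some $e\in Z$ the Kummer images of $e+\Gamma$ and $e+\Gamma'$ have the same linear span, then the identity of $Z$ is induced by an isomorphism $Y\to Y'$.
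\end{prop}
\begin{proof}
The Kummer map is $a\mapsto\theta_a\theta_{-a}$. Put $c=2e$. After a translation, the hypothesis says that the products $\theta_x\theta_{-c-x}$ span the same space for $x\in\Gamma$ as for $x\in\Gamma'$. The base locus of this space is $V\cup(V+c)$, so $V'$ has codimension 3. If $q'$ were of hyperelliptic type, then, $Z$ being indecomposable, $\Gamma'$ would be an Abel--Jacobi curve and $V'$ would have codimension 2. Thus Lemma \ref{dual} applies to both coverings, and it suffices to prove that $\Gamma'$ is a translate of $\Gamma$.

Put $\tilde I=(\theta_{x-c})_{x\in\Gamma}$. The reflection $z\mapsto c-z$ exchanges $I$ and $\tilde I$. We claim that
\begin{equation}\label{pairs}
\{I,\tilde I\}=\{I',\tilde I'\}\quad\text{at each generic point of }V\cup(V+c).
\end{equation}
For a divisorial valuation $\nu$ and general $x$ we have $\nu(\theta_x\theta_{-c-x})=\nu(I)+\nu(\tilde I)$. Hence $\nu(I)+\nu(\tilde I)=\nu(I')+\nu(\tilde I')$. In the three-dimensional local ring, each of the four ideals has the form $(a,b,t^m)$ with $m\geq0$. The order valuation shows that both pairs contain the same number of proper ideals. Blow up the closed point. The weak transform of a proper ideal is $(a/t,b/t,t^{m-1})$, and it determines the ideal. The transforms satisfy the same identity of valuations, so \eqref{pairs} follows by induction on the lengths.

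If $\Gamma'-c=\Gamma$, we are done. If $\Gamma'-c=\Gamma'$, then $I'=\tilde I'$ and \eqref{pairs} gives $I=I'$. We now show that $I=I'$ in the remaining case too.

Take a general $y\in\Gamma'-c$. Then $y\notin\Gamma\cup\Gamma'$ and $\theta_y\in\tilde I'$. By \eqref{pairs} we have $\theta_yI'\subset I$. Put $J=I\cap I'$ and $\cF=\cO_y(-2\Xi)$. The sheaves $\cExt^3(\cO/I,\cF)$ and $\cExt^3(\cO/I',\cF)$ are the subsheaves of $\cExt^3(\cO/J,\cF)$ killed by $I$ and $I'$. The class $\theta_y\rho$ is killed by $I'$, so by \eqref{local} it lies in $\Ext^2(I',\cF)$. Therefore
\[
\theta_y\rho=\lambda\,\theta_y\rho'\qquad\text{with }\lambda\neq0 .
\]
By \eqref{res}, $\rho'$ generates a sheaf isomorphic to $\cO/I'$. So at a generic point where $I=\tilde I'$ and $\tilde I=I'$ we get $\theta_y\in I'$, and hence $\tilde I'\subset I'$. The reflected point is of the same kind and gives the opposite inclusion. Thus $I=I'$ at every generic point, hence everywhere.

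Finally, $I=I'$ implies $\Gamma=\Gamma'$ by Lemma \ref{dual}(3).
\end{proof}

For Klein coverings we obtain the following criterion.

\begin{cor}\label{crit}
Let $u$ be equivariant. Suppose that $q_1$ has at most two branch points and is not of hyperelliptic type, and that $\dim P_1\geq3$. Let $A$ realise $u_1$, and let $E,E'$ be Klein bundles with $A[\vt(E)]=[\vt(E')]$ and $A\TT_j=\TT_j'$ for $j=2,3$. Then $u_1$ is induced by an isomorphism $C_1\to C_1'$, and $u_1(\s M_1-M_1)=\pm(\s M_1'-M_1')$.
\end{cor}
\begin{proof}
As $P_1$ is indecomposable, $\tilde u_1M_1$ is $M_1'$ or $\s M_1'$. By Lemma \ref{hecke}, $A$ matches the spans of the Kummer images of $M_1+\gamma(C_1)$ and $M_1'+\gamma'(C_1')$. Indeed, $[\vt(E)]$ lies on the first image if $q_1$ is ramified, and in the other eigenspace of $L_1$ if $q_1$ is \'etale. Both curves can be written as $e+\Gamma$ and $e+\Gamma'$ with $2e=M_1-\s M_1$. Now apply Proposition \ref{span}.
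\end{proof}

\section{Klein coverings of hyperelliptic curves}
We call $f$ \emph{split} if $C$ is hyperelliptic and $X\to\PP^1$ is Galois with group $\ZZ_2^3$. This holds whenever two of the $q_j$ are of hyperelliptic type.

For a split covering, let $\iota_0,\dots,\iota_3$ be the lifts of $\iota$, with $\iota_0\iota_j=\s_j$. Let $S_a,T_j\subset\PP^1$ be the sets of points with inertia $\iota_a$ and $\s_j$, so that $r_j=2|T_j|$. Besides $C$, there are six intermediate double coverings $H_{ab}$ of $\PP^1$, where $\iota_a$ and $\iota_b$ are the lifts acting non-trivially on $H_{ab}$. Their branch sets are
\[
\beta_{0j}=S_0\cup S_j\cup T_i\cup T_k,\qquad\beta_{ik}=S_i\cup S_k\cup T_i\cup T_k .
\]
Put $X_a=X/\iota_a$. If $S_a\neq\emptyset$, then $JX_a$ embeds in $P$ as the image of $1+\iota_a$.

\begin{lem}\label{splitlem}
Let $f,f'$ be split, with $u\iota_a=\iota_a'u$ for $a=0,1$. Assume $|S_0|\geq3$ and $S_1\neq\emptyset$. Then $f\simeq f'$ in each of the following cases:
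\begin{itemize}
\item[(a)] $u$ is equivariant and $S_2\neq\emptyset$;
\item[(b)] $H_{23}$ is rational and $|\beta_{01}|\geq6$.
\end{itemize}
\end{lem}
\begin{proof}
The curves $H_{01},H_{02},H_{03}$ generate $X$, and the branch set of $C$ is the symmetric difference of their branch sets. It therefore suffices to find one M\"obius transformation carrying the three sets $\beta_{0j}$ to the three sets $\beta_{0j}'$. By the Hurwitz formula, $|S_a|=|S_a'|$ for $a=0,1$.

For a branch point $x$ let $R_x\subset X$ be the reduced fibre. Let $[x]$ be the class of $R_x-R_y$ in $P/JX_0$, where $y\in\beta_{23}$. It vanishes for $x\notin S_0$. The classes $[x]$, $x\in S_0$, are 2-torsion, and no non-empty proper subset of them has sum zero. Indeed, on a bundle pulled back from $X_0$, the involution $\iota_0$ acts with the same sign at all its fixed points.

The restriction of $u$ to $JX_1$ comes, up to sign, from an isomorphism $X_1\to X_1'$. This isomorphism matches the actions of $G$ and $G'$. In case (b) the reason is that $\s_1=-1$ on $JX_1$, so $G$ and $\cA$ have the same image there. We get a M\"obius transformation $\mu_1$ which carries $\beta_{23}$ to $\beta_{23}'$ and $\{\beta_{02},\beta_{03}\}$ to $\{\beta_{02}',\beta_{03}'\}$. It satisfies $u[x]=[\mu_1x]$ for $x\in S_0$, and in particular $\mu_1S_0=S_0'$.

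In case (a), the curve $X_2$ gives in the same way a transformation $\mu_2$ with $\mu_2\beta_{01}=\beta_{01}'$. It agrees with $\mu_1$ on $S_0$, so $\mu_1=\mu_2$.

In case (b), let $Z\subset P$ be the image of $JH_{01}$. We claim that the image of $JH_{01}[2]$ is generated by the intersections of $Z$ with the images of $JC$, $JH_{02}$ and $JH_{03}$. One inclusion holds because $JH_{01}[2]$ is generated by differences of points within $S_0\cup S_1$, $S_0\cup T_3$ or $S_0\cup T_2$. Conversely, let $z\in JH_{01}$ and $z'\in JH$ have the same image, where $H$ is one of these three curves. On the normalised fibre product of $H_{01}$ and $H$, the class $z-z'$ is zero or defines the covering by $X$. So it is half the divisor of a function from $\PP^1$, and taking norms to $H_{01}$ gives $2z=0$. This proves the claim.

The map $u$ preserves the three intersections, the first being $Z\cap K(P)$. Dividing by them, we get a polarised isomorphism $JH_{01}\to JH_{01}'$ compatible with $u$. It gives a M\"obius transformation $\mu$ with $\mu\beta_{01}=\beta_{01}'$ and $u[x]=[\mu x]+c$ on $\beta_{01}$, for some constant $c$. Since $u$ matches the multisets $\{[x]\}_{x\in\beta_{01}}$ and $\{[x']\}_{x'\in\beta_{01}'}$, the latter is invariant under translation by $c$. If $0$ occurs in it more than once, it is the only repeated element, so $c=0$. Otherwise $|S_0|\geq5$, and $c\neq0$ would give a relation with at most three terms. Hence $c=0$, and $\mu=\mu_1$ as before.
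\end{proof}

Note that if $H_{23}$ is rational, $r_1\leq2$ and $X$ is not hyperelliptic, then $S_1\neq\emptyset$. Otherwise $X_0\to\PP^1$ would have at most three branch points, and $X_0$ would be rational.

\begin{prop}\label{split}
Let $g\geq3$, let $u$ be equivariant, and let $f,f'$ be split with all $r_j\leq2$. If $g=3$, assume that $f$ is neither \'etale isotropic nor of type $(2,2,2)$. Then $f\simeq f'$.
\end{prop}
\begin{proof}
The group $\cA$ has order 4 exactly when $X$ is hyperelliptic. In that case $X'$ is hyperelliptic too, and the result is the main theorem of \cite{BO2}. Otherwise $u$ matches the four lifts of $\iota$. Order them so that $|S_0|\geq\dots\geq|S_3|$. Since $\sum|S_a|=2g+2$, we have $|S_0|\geq3$ unless all $|S_a|=2$, which happens only in the excluded cases. If $S_2\neq\emptyset$, apply Lemma \ref{splitlem}(a). If $S_2=\emptyset$, then $H_{23}$ is rational and (b) applies.
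\end{proof}

\begin{prop}\label{reduce}
Let $f,f'$ be arbitrary Klein coverings with $g\geq3$, or with $g=2$ and $b\geq10$. If $u$ is not equivariant, or if some $r_j\geq3$, then $f\simeq f'$.
\end{prop}
\begin{proof}
Suppose first that $u\s_1=\s_1'u$ and $r_1\geq3$. By Proposition \ref{many}(a) we can identify $(X,\s_1)$ with $(X',\s_1')$ so that $u$ is the identity on $Q_1$. Automorphisms of $X$ commuting with $\s_1$ act faithfully on $Q_1$, because $K_{C_1}+\delta_1$ is very ample. If $u$ is equivariant, it follows that $G=G'$.

Now let $u$ be non-equivariant. By Lemma \ref{group}, $\cA$ has order 8, so $X$ is not hyperelliptic. After renumbering,
\[
u^{-1}G'u=\{1,\s_1,-\tilde\iota,-\s_1\tilde\iota\},\qquad u\s_1=\s_1'u .
\]
This group fixes no tangent vector of $P$, so $\tilde\iota$ is trivial on $P_1$. Hence $\iota_0=\s_2\tilde\iota$ and $\iota_1=\s_3\tilde\iota$ induce $-1$ on $JC_1$, and $C_1$ is hyperelliptic.

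Suppose $r_1\geq3$. With the identification above, $G'=\langle\s_1,\tilde\iota\rangle$. Then $C$ and $C'=C_1/\tilde\iota$ are distinct double coverings of the same line, with $2g+1$ common branch points. The map $u$ restricts to a polarised isomorphism from $P_1=JC'$ to $P_1'=JC$. It is the identity on the 2-torsion points, because these lie in $Q_1$. So the corresponding M\"obius transformation preserves every pair of common branch points. It is then the identity, a contradiction.

Thus $r_1\leq2$. If $\cA$ were not abelian, then $\iota_0^2=\s_1$, and $\pi_1$ would be branched at all Weierstrass points of $C_1$. Hence $\cA\simeq\ZZ_2^3$, both coverings are split, and $H_{23}$ is rational. The elements $-\iota_0,-\iota_1$ are the only ones in $\cA\setminus\langle\s_1\rangle$ that are trivial on $\pi_1^*P_1$. So $u$ matches them with $-\iota_0',-\iota_1'$. We have $|S_0|+|S_1|\geq6$; for $g=2$ this holds because $b\geq10$ forces $S_2=S_3=\emptyset$. Assuming $|S_0|\geq|S_1|$, we conclude by Lemma \ref{splitlem}(b).
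\end{proof}

\emph{From now on $u$ is equivariant and all $r_j\leq2$.} The types left are $(0,0,0)$, $(0,0,2)$, $(1,1,1)$, $(2,2,0)$ and $(2,2,2)$.

\section{Prym maps of \'etale Klein coverings}

\subsection{Non-isotropic coverings}
\begin{thm}\label{noniso}
For $g\geq3$, the map $Pr_{g,0}$ is injective on non-isotropic coverings.
\end{thm}
\begin{proof}
By Proposition \ref{split} we may assume that $C$ is not hyperelliptic. Extend $w$ to $JC[2]=U\oplus W$ by $L_j\mapsto L_j'$, and choose period matrices for which $w$ is the identity on characteristics. Identify $\HH$ and $\HH'$ using the standard bases of second order theta functions. By Lemma \ref{transport}, the identity realises every $u_j$.

\emph{Step 1: a common divisor.} Let $\mathbf k(a)=\vt(a\oplus(-a))$ be the Kummer map of $JC$. The addition formula gives an orthogonal basis of real bilinear forms $\cB_m$ on $\HH$, indexed by characteristics, with $\cB_m(\mathbf k(x),\mathbf k(y))=\theta[m](x+y)\,\theta[m](x-y)$. Hence, writing $v=\mathbf k(0)$,
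\begin{equation}\label{riemann}
\cB_m(v,v)\,\cB_m(\mathbf k(a_1+a_2),\mathbf k(a_1-a_2))=\prod_{l=1,2}\cB_m(\mathbf k(a_l),\mathbf k(a_l)).
\end{equation}
The $\s$-invariant points of $\cN_j$ map onto the $JC[2]$-orbit $\{[\mathbf k(a)]:2a=L_j\}$, which is therefore the same for both coverings. For $l=1,2$ choose halves $a_l,a_l'$ of $L_l,L_l'$ with the same Kummer image. Put $x=\mathbf k(a_1+a_2)$. Then $[\mathbf k'(a_1'+a_2')]=[\varepsilon x]$ for some $\varepsilon\in JC[2]$. Also $[\mathbf k(a_1-a_2)]=[\tau x]$, where $\tau$ is the action of $L_2$. Since $\varepsilon$ changes each $\cB_m$ by a sign, \eqref{riemann} shows that $v'=\varepsilon\mathbf k'(0)$, suitably scaled, satisfies
\[
\bigl(\cB_m(v,v)-\cB_m(v',v')\bigr)\,\cB_m(x,\tau x)=0\quad\text{for all }m.
\]

Let $\cN$ be the component of $\cN_3$ whose image contains $[x]$, with the origin over $[x]$. The quadric $\cB_m(\,\cdot\,,\tau\,\cdot\,)$ is semi-invariant under $P_3[2]$. So it pulls back to $\cN$ as a multiple of $\theta[\bar m](0)\,\theta[\bar m](2z)$, for a characteristic $\bar m$ of $P_3$. If it vanishes at the origin, it thus vanishes identically. Expanding in the basis $\cB_m$, we obtain
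\[
\cB_0(v,\varphi_3)\,\cB_0(v,\tau\varphi_3)=\cB_0(v',\varphi_3)\,\cB_0(v',\tau\varphi_3)\quad\text{on }\cN .
\]
The form $\cB_0(v,\cdot)$ is evaluation at a theta characteristic $\kappa$ of $C$, and likewise for $v'$ and $C'$. Therefore
\[
\mathcal D=\{M\in\cN:\ h^0(M+q_3^*\kappa)>0\ \text{ or }\ h^0(M+\delta_3+q_3^*\kappa)>0\}
\]
is the same for both coverings.

\emph{Step 2: its Gauss map.} Put $n=g-1$. The divisors on $C_3$ with norm in $|K_C+L_3|=\PP^{n-1}$ form a variety of dimension $n-1$. So $\mathcal D$ is a divisor, and $h^0=1$ at its general points. At the point given by a divisor $D$ with $h^0(D)=1$, the Gauss map takes the value $\Nm D$, by Riemann's description of the tangent hyperplanes to $\Theta$. Thus the fibre $\Phi$ of the Gauss map of $\mathcal D_{\rm red}$ over a very general $\omega$ is given by those lifts $D$ of $\omega$ which have $h^0(D)=1$.

A lift with $h^0(D)=h\geq2$ is linearly equivalent to another lift of $\omega$. Indeed, its class is a general point of a subvariety of dimension $n-h$ along which $h^0$ is constant. The norm maps $|D|$ to the projectivised conormal space $\PP^{h-1}$ of this subvariety. This is a morphism given by quadrics, so it has degree $2^{h-1}$, and $D$ is general in $|D|$.

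\emph{Step 3: the curve.} Replacing a point $x$ of a lift by $\s x$ subtracts $\gamma(x)$ from its class, and these $\gamma(x)$ are not torsion. In an affine space over $P_3\otimes_\ZZ\mathbb R$, the convex hull of all the lifts is therefore a sum of non-zero segments. Each vertex comes from a unique lift, so it belongs to $\Phi$ by Step 2. Hence this polytope is the convex hull of $\Phi$.

Along an edge, the lifts nearest to a vertex are obtained from it by changing a single point. They have distinct classes because $\gamma$ is injective, so they too belong to $\Phi$. Consider in $P_3$ the differences between a vertex and its nearest points of $\Phi$ along an edge. They depend only on $\mathcal D$ and $\omega$. As $\omega$ varies, they give infinitely many points of the curve $\gamma(C_3)+\delta_3$.

If $C_3'$ is not hyperelliptic, the same applies to $f'$. Suppose that it is, with hyperelliptic involution $\iota'$. Then $\omega$ consists of two base points and of conjugate pairs. A lift with $h^0=1$ lifts each pair to a divisor $x+\s\iota'x$, and $\gamma'(x)=\gamma'(\s\iota'x)$. So all but finitely many of the differences lie on $2\gamma'(C_3')$. This curve has geometric genus at most $g-1$, a contradiction.

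Hence $\gamma(C_3)+\delta_3=\gamma'(C_3')+\delta_3'$. This gives an isomorphism $C_3\to C_3'$ which induces $u_3$ and carries $\delta_3$ to $\delta_3'$, so $f\simeq f'$.
\end{proof}

\subsection{Isotropic coverings and the case $b=4$}
\begin{thm}\label{iso}
For $g\geq4$, the map $Pr_{g,0}$ is injective on isotropic coverings. For $g\geq3$, the map $Pr_{g,4}$ is injective.
\end{thm}
\begin{proof}
In the second case let the type be $(0,0,2)$, so that $U=\langle L_3\rangle$. In both cases $U\subset W$, $\dim P_1\geq3$, and $\delta_1$ generates the kernel of $\pi_1^*$ on $P_1$. Hence $u_1\delta_1=\delta_1'$. By Proposition \ref{split} we may assume that $q_1$ is not of hyperelliptic type.

For each $j$, the map $w$ extends to some $w_j$ as in Lemma \ref{transport}. If $q_j$ is ramified, restrict $u_j$ to $K(P_j)$. If it is \'etale, lift $u_j$ to $L_j^\perp$ compatibly with $w$ and use Witt's theorem. Let $A_j$ be $w_j$-equivariant. Then $A_1^{-1}A_j$ commutes with the linear lifts of $W$ up to a character, which we remove by composing $A_j$ with an element of $JC[2]$. By Schur's lemma, $A_1^{-1}A_j$ is now a scalar on each eigenspace of $U$. So the three $A_j$ agree on $U$-invariant subspaces of $\HH$.

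Choose $M_1\in\cN_1$ with $\s M_1-M_1=\delta_1$. By \eqref{klein}, $M_1$ and $\tilde u_1M_1$ define Klein bundles $E$ and $E'$. Translation by an element of $U$ sends each $M_j$ to $M_j$ or $\s M_j$, so $[\vt(E)]$ and the $\TT_j$ are $U$-invariant. Therefore $A_j[\vt(E)]=A_1[\vt(E)]=[\vt(E')]$ and $A_1\TT_j=A_j\TT_j=\TT_j'$. Corollary \ref{crit} gives an isomorphism $C_1\to C_1'$ inducing $u_1$. It carries $\delta_1$ to $\delta_1'$, so $f\simeq f'$.
\end{proof}

\subsection{A counterexample in genus 3}
\begin{thm}\label{counter}
There are non-isomorphic \'etale isotropic Klein coverings of smooth plane quartics with isomorphic polarised Prym varieties.
\end{thm}
\begin{proof}
The isogeny $\sum\pi_j^*:\prod P_j\to P$ pulls the polarisation back to four times the principal one, and its composition with the norms is multiplication by 2. As the norms map $K(P)$ onto $W$, the kernel of the isogeny is $W^\perp\subset\prod P_j[2]$. Thus $P$ is determined by the three principally polarised surfaces $P_j$ and the subgroup $W$.

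Let $U=\{\eta_0=0,\eta_1,\eta_2,\eta_3\}$ consist of the characteristics $\left[\begin{smallmatrix}0&0&0\\ *&*&0\end{smallmatrix}\right]$. For $\rho=\epsilon\epsilon'\in\{00,01,10\}$, let $t_l(\rho)$ be the theta constant with characteristic $\eta_l+\left[\begin{smallmatrix}0&0&\epsilon\\0&0&\epsilon'\end{smallmatrix}\right]$. For a row $(t_0,\dots,t_3)$ put
\[
\Delta=t_0t_1t_2t_3,\quad e_0=\sum t_l^4,\quad e_j=t_0^2t_j^2+t_i^2t_k^2,\quad d_j=t_0^2t_j^2-t_i^2t_k^2 .
\]
We use the following classical facts.

(i) Write the second order theta constants as four vectors $v_\chi\in\CC^2$, indexed by the characters of $U$. Then $t_l(\rho)^2=\sum_\chi\chi(\eta_l)b_\rho(v_\chi)$, where $(b_{00},b_{01},b_{10})=(x^2+y^2,x^2-y^2,2xy)$. The image of the Satake compactification of $\cA_3(2,4)$ in $\PP^7$ is the hypersurface $\prod(\Delta(00)\pm\Delta(01)\pm\Delta(10))=0$ \cite{GG}.

(ii) By the Schottky--Jung relations \cite{M}, the fourth powers of the theta constants of $P_j$ are proportional to the $\theta[m]^2\theta[m+\eta_j]^2$. Six of them are the numbers $t_0^2t_j^2(\rho)$ and $t_i^2t_k^2(\rho)$. By Riemann's relations in genus 2, the other four are $\pm\frac12(d_j(00)\pm d_j(01)\pm d_j(10))$. These fourth powers determine $P_j$ with its level 2 structure \cite{Ig}.

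Take three rows of non-zero numbers such that
\begin{equation}\label{rows}
F(00)=F(01)+F(10)\ \text{ for }F=\Delta,e_0,\dots,e_3,\qquad d_j(00)\pm d_j(01)\pm d_j(10)\neq0 .
\end{equation}
We have $(\sum_l\chi(\eta_l)t_l^2)^2=e_0+2\sum_j\chi(\eta_j)e_j$, and the only relation among the $b_\rho$ is $b_{00}^2=b_{01}^2+b_{10}^2$. So the squares of the entries come from a point $v$, which lies on the hypersurface in (i). The identities in (ii) hold on the whole hypersurface and show that none of the 36 even theta constants vanishes at $v$. Hence $v$ comes from a smooth plane quartic.

We may prescribe $\Delta$ and the ratios $\alpha_j=t_0t_j/t_it_k$ of a row arbitrarily. Then
\[
t_0^4=\Delta\alpha_1\alpha_2\alpha_3,\quad t_j^4=\frac{\Delta\alpha_j}{\alpha_i\alpha_k},\quad e_j=\Delta(\alpha_j+\alpha_j^{-1}),\quad d_j=\Delta(\alpha_j-\alpha_j^{-1}).
\]
Choose real numbers $x>1$ and $y>z>1$ with $y+y^{-1}=z+z^{-1}+4$, and take
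\[
\begin{array}{c|cccc}
\rho&\Delta&\alpha_1&\alpha_2&\alpha_3\\ \hline
00&2&\sqrt{-1}&1&-1\\
01&1&x&y&z\\
10&1&-x&-z&-y
\end{array}
\]
The conditions \eqref{rows} follow directly from these formulas. They still hold if $\alpha_1$ is inverted in all three rows. We thus obtain two coverings $f$ and $f'$.

By (ii), $P_j\simeq P_j'$ with their level structures for $j=2,3$. For $j=1$, the inversion exchanges $t_0^2t_1^2$ and $t_2^2t_3^2$ in each row. This is the effect of $\tau_{11}\mapsto\tau_{11}+1$ on a period matrix of $P_1$, that is, of the transvection of $P_1[2]$ along $q_1^*\eta_2$. The transvection is trivial on $q_1^*W$. So the three isomorphisms match $W$ with $W'$, and $P\simeq P'$.

If $f\simeq f'$, the twelve numbers $|t_l(\rho)|^4$ would agree for $f$ and $f'$ up to order and a common factor, since they correspond to the three cosets of $U$ consisting of even characteristics. Their product is 16 in both cases. The largest one is $xyz$ for $f$, and it is smaller for $f'$. Hence $f\not\simeq f'$.
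\end{proof}

\section{Prym maps of branched Klein coverings}
In the three remaining types all $q_j$ are ramified. Hence $W=JC[2]$, and every $w$-equivariant $A$ realises all the $u_j$ that are defined.

\subsection{Type $(2,2,2)$}
\begin{thm}\label{222}
For $g\geq2$, the Prym map is injective on coverings of type $(2,2,2)$.
\end{thm}
\begin{proof}
Regard $P$ as a fibre of $\Nm_f$ in $\Pic^{g(X)-1}X$, with the complete linear system spanned by the translates of $\Theta$ by $f^*JC$. The involution $\s_1$ acts trivially on this system. So a translate of $u$ which matches the two systems also matches $\s_1$ with $\s_1'$.

The fixed points of $\s_1$ are the bundles $\pi_1^*M$, which are all base points, and the bundles $\pi_1^*M+D$, where $D$ is a sum of two distinct ramification points of $\pi_1$. Let $F$ be a component of the second kind, and put $c_D=\Nm_{\pi_1}D-\delta_1$. It is a translate of $P_1$, and
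\[
f_*(\pi_1^*M+D)=q_{1*}M\oplus q_{1*}(M+c_D).
\]
The base points on $F$ are those for which one summand is unstable, that is, for which $M$ or $M+c_D$ is a pullback from $C$.

A translation of $F$ which acts trivially on the restricted system preserves $\Theta\cup(\Theta-c_D)$ in $\Pic C_1$. So it is zero, or it is $c_D$ and $c_D\in P_1[2]$. Consider the set $\Sigma\subset P_1$ of all differences $M-r(M)$. Here $F$ varies, $M\in F$ is a base point, and $r$ is a point reflection of $F$ acting trivially on the restricted system. Then $u_1\Sigma=\Sigma'$.

If $D$ lies over one point of $B_1$, then $c_D\notin P_1$ and $\s c_D=c_D$. Hence $r=\s$ and the difference is 0. Otherwise $c_D\in P_1$, the reflection $r(M)=\s M-c_D$ is admissible, and it gives the differences $\pm c_D$. A second reflection, if there is one, gives 0.

Let $x,y\in C_1$ lie over the two points of $B_1$. We have shown that $\Sigma=\{0,\pm c,\pm\bar c\}$, with $c=x+y-\delta_1$ and $\bar c=x+\s y-\delta_1$. Now $c+\bar c=\gamma(x)$ and $c-\bar c=\gamma(y)$ are non-zero, so $\Sigma$ determines $\{\pm\gamma(x),\pm\gamma(y)\}$. We conclude by Proposition \ref{many}(b) and Lemma \ref{glue}.
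\end{proof}

\subsection{Type $(2,2,0)$}
\begin{thm}\label{220}
For $g\geq3$, the Prym map is injective on coverings of type $(2,2,0)$.
\end{thm}
\begin{proof}
By Proposition \ref{split} we may assume that $q_1$ is not of hyperelliptic type. We claim that there are Klein bundles $E,E'$ and a $w$-equivariant $A$ with $A[\vt(E)]=[\vt(E')]$ and $A\TT_3=\TT_3'$.

Through $u$, both $P_3$ and $P_3'$ are double coverings of $\pi_3^*P_3$, with kernels generated by $\delta_3$ and $\delta_3'$. If these coverings are isomorphic, we get an isomorphism $u_3$, and the claim follows from Lemma \ref{transport} and \eqref{klein}.

Otherwise their fibre product is an abelian variety $Z$, with $P_3=Z/\nu$ and $P_3'=Z/\nu'$. The two polarisations have the same pullback to $Z$. The point $\nu'$ maps to $\delta_3$, which is not in $K(P_3)=\nu^\perp/\nu$ because $f^*$ is injective. Thus $\nu$ and $\nu'$ pair non-trivially, and $K(Z)=\langle\nu,\nu'\rangle\perp J$. Here $J$ is identified with $JC[2]$ and $JC'[2]$, compatibly with $w$. It follows that $K(Z)=Z[2]$, so the polarisation is twice a principal one.

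Write the Kummer map as $\mathbf k:Z\to\PP(\HH_0\otimes\CC^2)$, with $J$ acting on the first factor and $\langle\nu,\nu'\rangle$ on the second. Each eigenspace of $\nu$ descends to a complete system of even sections on $P_3$. So for a $\s$-invariant origin in $\cN_3$ and an equivariant identification $\HH\simeq\HH_0$, the map $\varphi_3$ pulls back to $(1\otimes\lambda)\mathbf k$, where $\lambda$ is an eigencovector of $\nu$. The same holds for $f'$, with an eigencovector $\lambda'$ of $\nu'$. This defines $A$.

Choose $z\in Z$ with $2z=\nu+\nu'$. By \eqref{klein}, its images in $\cN_3$ and $\cN_3'$ define Klein bundles. The reflection in $z$ acts on the Kummer variety as $\nu+\nu'$. Hence $\mathbf k(z)\in\HH_0\otimes e$, and the first derivatives lie in $\CC\,\mathbf k(z)+\HH_0\otimes\bar e$, where $e,\bar e$ are the eigenvectors of $\nu+\nu'$. Neither $\lambda$ nor $\lambda'$ vanishes on $e$ or $\bar e$, since the corresponding operators anticommute with that of $\nu+\nu'$. This proves the claim.

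As $A$ realises $u_2$, we also have $A\TT_2=\TT_2'$. By Corollary \ref{crit} we may identify $q_1$ with $q_1'$. By Lemma \ref{glue} we are done, unless $C$ is hyperelliptic and $C_2'=\iota^*C_2$. In that case Corollary \ref{crit} and \eqref{klein} give lifts $D$ of $B_1$ and $D'$ of $\iota B_1$ with $D-q_1^*L_2\sim D'-q_1^*\iota^*L_2$. Equivalently, $\s D+D'\sim q_1^*g^1_2$. As $q_1$ is not of hyperelliptic type, $g^1_2-L_1$ is not effective, so $\s D+D'=q_1^*(y+\iota y)$ for some $y$. Taking norms gives $B_1=y+\iota y$, and then $\iota^*C_2\simeq C_2$ over $C$.
\end{proof}

\subsection{Type $(1,1,1)$}
Let $g\geq4$. Write $B_j=p_j$ and $D_j=L_i+L_k=L_j+p_j$, so that $2D_j\sim2p_j+p_i+p_k$. We identify $\PP\HH$, $P_j$ and $\cN_j$ with their primed versions, using a $w$-equivariant $A$.

Let $E'$ be a Klein bundle of $f'$, with line bundles $M_j'$. Viewed as points of $\cN_j$, these give three semistable bundles $F_j$ on $C$ with $[\vt(F_j)]=[\vt(E')]$. By \eqref{klein}, $2(\s M_j'-M_j')=\gamma'(x)\neq0$ for a point $x$ over $p_j'$. At $p_i'$ the maps $\psi_j'$ and $\psi_k'$ are proportional. Therefore:
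\begin{equation}\label{kernel}
\begin{gathered}
\text{the map $TP_j\oplus TP_k\to\HH/\CC\vt(E')$ kills a vector}\\
\text{whose components are non-zero point classes at }p_i' .
\end{gathered}
\end{equation}

Suppose that $F_j$ has a line subbundle $N_j$ of degree 0. Then the corresponding point of $\cN_j$ is $q_j^*N_j+x$, so $2N_j=L_j-a_j$ with $a_j=q_j(x)$. This point is not $\s$-invariant, hence $a_j\neq p_i,p_k$. If $C$ is not hyperelliptic, then $2N_j\neq0$, and $F_j$ is not split, since otherwise $a_j$ would lie on a divisor of $|p_i+p_k|$. If one $F_j$ is not stable, then none is, and for each pair of indices either
\begin{equation}\label{signs}
N_j=-N_k\ \text{ and }\ D_i\sim a_j+a_k,\qquad\text{or}\qquad N_j=N_k\ \text{ and }\ p_j+2a_j\sim p_k+2a_k .
\end{equation}

\begin{lem}\label{point}
If $C$ is hyperelliptic or some $D_i$ is not effective, then $[\vt(E')]=[\vt(E)]$ for a Klein bundle $E$ of $f$.
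\end{lem}
\begin{proof}
If $F_j\simeq F_k$ and $D_i$ is not effective, then $\mathrm{tr}(\psi_j\psi_k)\in H^0(D_i)$ vanishes. So $\psi_j$ and $\psi_k$ anticommute, and $F_j$ is a Klein bundle.

Let $C$ be hyperelliptic. Equivalent effective divisors of degree at most 4 have the same image in $\PP^1$ modulo 2, because $g\geq4$. So if $p_k\neq\iota p_j$, then $D_i$ is not effective and neither case of \eqref{signs} occurs. Hence the $F_j$ are stable and agree up to $\iota^*$, and two of them, $F_j$ and $F_k$, are isomorphic. We are done unless $p_k=\iota p_j$. In that case $\iota^*C_i\simeq C_i$, so $F_j$ is also a direct image from $C_i$, and we use the pair $i,j$.

Now let $C$ be non-hyperelliptic and $D_i$ not effective. Suppose $F_j\not\simeq F_k$. By \eqref{signs}, both are extensions of $-N$ by $N$, with independent classes $\xi_j,\xi_k\in H^1(2N)$, and $a_j\neq a_k$. By \cite{La}, the moduli space is locally the quotient of $H^1(\cO)\oplus H^1(2N)\oplus H^1(-2N)$ by $\CC^*$. Its tangent space is $H^1(\cO)\oplus\bigl(H^1(2N)\otimes H^1(-2N)\bigr)$.

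The image of $v\in TP_j$ has second component $\xi_j\otimes\bar v$, where $\bar v$ is the image of $v$ in $H^1(-L_j+a_j)$. If $\bar v=0$, then $v$ is a point class at $a_j$. It is then tangent to the curve in $\cN_j$ obtained by moving $x$ in $q_j^*N+x$, so it maps to a point class at $a_j$ in $H^1(\cO)$, non-zero if $v\neq0$. As the canonical images of $a_j$ and $a_k$ are distinct, $TP_j\oplus TP_k$ injects into the tangent space. Since $\vt$ is an embedding, this contradicts \eqref{kernel}.
\end{proof}

\begin{lem}\label{four}
Suppose that $C$ and $C'$ are not hyperelliptic and that all $D_j$ and $D_j'$ are effective. Then some $u_j$ is induced by an isomorphism $C_j\to C_j'$.
\end{lem}
\begin{proof}
Regard $D_j$ as an effective divisor. It does not contain $p_j$, since $L_j$ is not effective. Put $\kappa=p_1+p_2+p_3$. The divisors $2\kappa$ and $2D_j+p_i+p_k$ are four independent members of $|2\kappa|$. By Clifford's theorem, $g=4$ and $K_C=2\kappa$. Thus $|2D_j|=|K_C-p_i-p_k|$ is a pencil. It does not have $p_j$ as a base point, so $h^0(\kappa)=1$. The same holds for $C'$. We shall use that $C$ has at most two pencils of degree 3.

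\emph{Step 1: the $F_j$ are stable.} Otherwise $N_j=N_k$ for some pair, and then $D_i\sim p_i+p_k+a_k-a_j$. As $a_j\neq p_i,p_k,a_k$, the divisor $p_i+p_k+a_k$ moves. So $a_k$ is a base point of $|2p_j+p_i+p_k|$, which gives $a_k=p_k$. Likewise $a_j=p_j$, and $3p_j\sim3p_k$. This pencil differs from the two mutually residual pencils $|p_i+2p_k|$ and $|p_i+2p_j|$, a contradiction.

Thus $F_1\simeq F_2\simeq F_3=:F$. The same argument shows that $E'$ is stable.

\emph{Step 2: a common plane.} The point classes at $p_1,p_2,p_3$ span a plane $\Pi_j\subset TP_j$, because $h^0(\kappa-L_j)=h^0(D_j)=1$. Those at $p_i,p_k$ already span it, so $\Pi_j$ is the tangent plane of $\Gamma=\gamma(C_j)$ at its node $0$. We claim that $\Pi_j=\Pi_j'$.

Since $\vt$ is an immersion, the maps from $\bigoplus TP_j$ to $H^1(\ad F)$ and to $H^1(\ad E')$ have the same kernel. The second is surjective, hence so is the first. The maps $\psi_1,\psi_2$ on $F$ are generically independent, as $C_1\not\simeq C_2$ over $C$. They generate a subbundle of $\ad F$ whose quotient has degree at most 2, and therefore non-zero $H^1$. So $\psi_3$ does not lie in this subbundle. The determinant of $\bigoplus(-L_j)\to\ad F$ is thus a non-zero section of $\kappa$, and it vanishes exactly at $p_1,p_2,p_3$. Hence the kernel lies in $\bigoplus\Pi_j$, and \eqref{kernel} gives the claim.

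\emph{Step 3: choice of $j$.} There is at most one $j$ with $D_j\in\{2p_i,2p_k\}$. Indeed, up to numbering there are three ways to have two. If $D_1=D_2=2p_3$, then $p_1\sim p_2$. If $(D_1,D_2)=(2p_2,2p_1)$, then $D_3\sim2L_3$ and $L_3$ is effective. If $(D_1,D_2)=(2p_2,2p_3)$, then $|3p_2|$, $|3p_3|$ and $|p_2+2p_3|$ are three distinct pencils. Fix an index $j$ for which this happens neither for $f$ nor for $f'$, and use the notation of Section 3.2 for $q_j$ and $q_j'$.

\emph{Step 4: a common complete intersection.} Let $\Sigma\subset P_j$ be defined by $\theta$ and its derivatives along $\Pi_j$. It contains $V$ and $V'$ as subschemes. At its points outside $V$, the divisor of $\theta$ on $C_j$ is $2R$ plus a lift of a member of $|K_C-p_i-p_k|$. So $\Sigma$ is a curve, of degree $\Xi^4=24$.

In the model \eqref{model}, put $\Lambda=q_j^*D_j$ and $\Gamma_0=\Lambda+R+\Gamma$. We have $h^0(\Lambda)=h^0(\Lambda+R)=2$. Hence a general $M\in\Gamma_0$ has $h^0(M)=1$, and its divisor contains $R$. By \eqref{model}, $\Gamma_0\subset\Sigma$ and $\Gamma_0\not\subset V$. The curves $\Gamma_0$ and $V$ have degree 8, and the same statements hold for $f'$.

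\emph{Step 5: $\Gamma_0\not\subset V'$.} Let $E=q_{j*}M_j$ be a Klein bundle of $f$ and put $c=M_j-\s M_j$, so that $2c\neq0$. By Step 1 for $f'$, the point $[\vt(E)]$ corresponds to a stable bundle $F'$ on $C'$. The space $\TT_i+\TT_k$ lies in the embedded tangent space of $\mathcal{SU}_{C'}(2)$ at $F'$. A general fibre of $\ad F'$ is spanned by $\psi_j'$ and the nilpotents along its two eigenlines. As in Lemma \ref{hecke}, the embedded tangent space is therefore spanned by $\TT_j$ and $\varphi_j(M_j+\Gamma')$.

Now apply Lemma \ref{hecke} to $E$, and write Kummer points as products of theta functions, as in Proposition \ref{span}. For every $x\in\Gamma$ we obtain a vector $v\in TP_j$ with
\[
\theta_x\,\theta_{-c-x}=\theta_{-c}\,\partial_v\theta\qquad\text{on }V'.
\]
Suppose $\Gamma_0\subset V'$. We have $\Gamma_0-c\not\subset V$. Otherwise the two curves would be equal, and the unique node of the symmetric curve $V$ would not be a 2-torsion point. So for general $x\in C_j$, the zeros of $\theta_{\gamma(x)}$ on $\Gamma_0$ that move with $x$ are zeros of some $\partial_v\theta$ which does not vanish on all of $\Gamma_0$.

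At the point $\Lambda+R+\gamma(y)$, the differential $d\theta$ kills $\Pi_j$ and the point class at $q_j(y)$. It is thus the member through $q_j(y)$ of the pencil $|K_C+L_j-\kappa|=|D_j+p_i+p_k|$. So the moving zeros lie over one member of this pencil.

On the other hand, $\Lambda+R+\gamma(x)+\gamma(y)$ is effective if $y=\s x$, and also if $\s y$ is another point of the member of $|\Lambda|$ through $\s x$. The moving part of that member maps bijectively onto the moving part of a member of $|2D_j|$. Both pencils on $C$ have moving parts of degree 3 or 4, so $|2D_j|$ and $|D_j+p_i+p_k|$ have the same moving part.

If its degree is 4, then $D_j\sim p_i+p_k$ and $L_j$ is effective, which is false. Otherwise $D_j=z+y$, where $z\in\{p_i,p_k\}$ is the base point of $|2D_j|$, and $y$ lies on a divisor of $|p_i+p_k|$. As $D_j\neq p_i+p_k$, we get $D_j=2z$, contrary to Step 3.

\emph{Conclusion.} By symmetry, $\Gamma_0'\not\subset V$. If $\Gamma_0=\Gamma_0'$, then $\Gamma'$ is a translate of $\Gamma$. Otherwise, by degrees, both $V$ and $V'$ are the union of the primary components of $\Sigma$ other than $\Gamma_0$ and $\Gamma_0'$. Then $\Gamma=\Gamma'$ by Lemma \ref{dual}(3).
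\end{proof}

\begin{thm}\label{111}
For $g\geq4$, the map $Pr_{g,6}$ is injective.
\end{thm}
\begin{proof}
By Lemma \ref{glue}, it suffices to show that some $u_j$ is induced by an isomorphism of curves. By Lemma \ref{four} and symmetry, we may assume that Lemma \ref{point} applies to $f$. Since all $\varphi_j$ are Kummer maps, we then have $\TT_j=\TT_j'$. At most one $q_j$ is of hyperelliptic type, so Corollary \ref{crit} applies after renumbering.
\end{proof}

Theorem \ref{main} follows from Proposition \ref{reduce} and Theorems \ref{noniso}, \ref{iso}, \ref{counter}, \ref{222}, \ref{220} and \ref{111}.

\section{Final remarks}
For $g\geq3$, the only map whose injectivity is not decided by Theorem \ref{main} is $Pr_{3,6}$. The non-hyperelliptic part of Lemma \ref{point} holds in genus 3 as well. So a covering of type $(1,1,1)$ of a plane quartic is determined by its Prym variety as soon as some $D_j$ is not effective, and $Pr_{3,6}$ is generically injective. We do not know whether it is injective. We make no claim for $g=2$ with $b\leq8$, or for $g=1$.

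\end{document}
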